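\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Tc}{\mathcal T}
\newcommand{\HEr}{\mathrm I}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Generic IRS in free groups come from dense subgroups of full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
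Let $E$ be an aperiodic measure preserving equivalence relation with countable classes on a standard probability space, and let $[E]$ be its full group. Each $\alpha\in\Hom(\F_r,[E])$ determines an invariant random subgroup (IRS) of the free group $\F_r$, the stabilizer of a random point. Eisenmann and Glasner proved that the Baire generic IRS in their lean aperiodic model is co-highly transitive when $E$ is ergodic and hyperfinite. Le Ma\^itre obtained this for cost one.

We remove the assumptions on $E$. In the lean model, in the model with a fixed aperiodic first generator, and in the unrestricted model, a generic $\alpha$, restricted to its infinite orbits, is dense in the full group of its own orbit relation. Among the actions that generate $E$, a generic one is dense in $[E]$ provided that the ergodic components of $E$ have cost less than $r$, and this condition is necessary. These results answer questions of Eisenmann--Glasner, of Le Ma\^itre, and of Carderi--Gaboriau--Le Ma\^itre.
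\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group and $\Sub(\Gamma)\subset\{0,1\}^\Gamma$ its compact space of subgroups.

\begin{definition}
An \emph{invariant random subgroup}, or \emph{IRS}, of $\Gamma$ is a random element of $\Sub(\Gamma)$ whose law is invariant under conjugation.
\end{definition}

The stabilizer of a random point in a probability measure preserving action is an IRS, and every IRS arises in this way \cite{AGV}. Bowen \cite{Bow} showed that free groups have a great variety of IRS, and introduced Baire category as a means of producing them. Our purpose is to describe the IRS that this method typically yields.

\subsection{Generic models for IRS in $\F_r$}
Throughout, $\F_r=\langle s_1,\dots,s_r\rangle$ with $2\le r<\infty$, and $E$ is a measure preserving Borel equivalence relation on a standard probability space $(X,\mu)$. We assume that $E$ is \emph{aperiodic}: its classes are countably infinite. We do not assume ergodicity, and we write $\Cost_x(E)$ for the cost \cite{Gab} of the ergodic component of $x$. A transformation is \emph{periodic} if almost all its orbits are finite, and \emph{aperiodic} if almost all are infinite.

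The \emph{full group} $[E]$ consists of the automorphisms of $X$ that preserve every class. It is Polish for the metric $d_u(g,h)=\mu\{x: gx\ne hx\}$. Hence $\Hom(\F_r,[E])\cong[E]^r$ is Polish for $d_u(\alpha,\beta)=\max_i d_u(\alpha(s_i),\beta(s_i))$. We write $E_\alpha$ for the orbit relation of $\alpha$, and $X_\infty(\alpha)$ for the union of its infinite orbits. The IRS \emph{associated} with $\alpha$ is the stabilizer of a $\mu$-random point.

\begin{definition}
Let $\Tc$ be a nonempty $G_\delta$ subset of $[E]$ consisting of aperiodic elements. Besides $\Hom(\F_r,[E])$ itself we consider its $G_\delta$ subsets
\begin{align*}
\Hom'(\F_r,[E])&=\{\alpha: X_\infty(\alpha)=X\},\\
\HEr(\Tc)&=\{\alpha:\alpha(s_1)\in\Tc\},\\
\Gen(r,E)&=\{\alpha: E_\alpha=E\}.
\end{align*}
A property is \emph{generic} in one of these spaces if it holds on a dense $G_\delta$ subset.
\end{definition}

When $\Tc$ is the set of all aperiodic elements, $\HEr(\Tc)$ is the \emph{lean aperiodic model} of Eisenmann and Glasner \cite{EG}. When $\Tc$ is a singleton, it is the space of constrained representations of Glasner, Hartnick and Lederle \cite{GHL}. Bowen's genericity theorem \cite[\S5]{Bow} takes place in $\Gen(r,E)\cap\HEr(\Tc)$, with $\Tc$ the set of ergodic elements.

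\subsection{Main results}
We measure the size of a subgroup in the following ways.

\begin{definition}
Let $\Delta<\F_r$ have infinite index. It is \emph{co-highly transitive} (\emph{co-HT}), \emph{core free}, or \emph{co-amenable} if the action on $\F_r/\Delta$ is, respectively, $k$-transitive for all $k$, faithful, or admits F{\o}lner sets. It is \emph{totipotent} if its conjugacy class is dense in the space of all infinite index subgroups.
\end{definition}

For ergodic $E$, the generic IRS in the lean model is core free and co-amenable \cite[Theorems 1.10 and 1.16]{EG}. It is co-HT if $E$ is also hyperfinite \cite[Theorem 1.17]{EG}, and the general case is left open there. A dense subgroup of $[E]$ is highly transitive on almost every class \cite[Proposition 1.19]{EG}, and Le Ma\^itre \cite{LM16} proved that density is generic in the lean model when $\Cost(E)=1$.

For higher cost, the known dense subgroups come from explicit constructions. Le Ma\^itre \cite{LM14,LM16} proved that $[E]$ has a dense $r$-generated subgroup if and only if $\Cost_x(E)<r$ almost everywhere. For ergodic $E$ he arranged that the IRS be core free and co-amenable \cite{LM18}. Carderi, Gaboriau and Le Ma\^itre \cite{CGLM} then made it totipotent. They asked whether, for ergodic $E$ of cost less than $r$, the homomorphisms with dense image are dense in $\Gen(r,E)$. The answer is positive, with or without ergodicity, and the conclusion of their theorem is generic.

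\begin{theorem}\label{thm:gen}
Assume that $\Cost_x(E)<r$ almost everywhere. Then $\Gen(r,E)$ and $\Gen(r,E)\cap\HEr(\Tc)$ are nonempty, and in each of them a generic $\alpha$ has dense image in $[E]$. The associated IRS is almost surely co-HT, core free and co-amenable. For generic $\alpha\in\Gen(r,E)$ it is almost surely totipotent.
\end{theorem}

By Le Ma\^itre's theorem the assumption on the cost cannot be weakened. In the other models a generic $\alpha$ need not generate $E$, so we compare it with its own orbit relation.

\begin{definition}
We call $\alpha$ \emph{full} if the restriction of $\alpha(\F_r)$ to $X_\infty(\alpha)$ is dense in the full group of $E_\alpha|_{X_\infty(\alpha)}$.
\end{definition}

\begin{theorem}\label{thm:full}
For every $E$, a generic $\alpha$ in any one of $\Hom(\F_r,[E])$, $\Hom'(\F_r,[E])$ and $\HEr(\Tc)$ is full. The stabilizer map is essentially injective on $X_\infty(\alpha)$, and almost every point of $X_\infty(\alpha)$ has a co-HT, core free and co-amenable stabilizer. In the first two spaces this stabilizer is also totipotent.
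\end{theorem}

In particular the generic IRS in the lean model is always co-HT. Totipotency is impossible in $\HEr(\Tc)$, where no stabilizer contains a conjugate of $s_1$. Density in all of $[E]$ is decided by the cost; for the lean model with $r=2$ the next statement is due to Le Ma\^itre \cite{LM16}.

\begin{theorem}\label{thm:cost1}
In each of $\Hom'(\F_r,[E])$ and $\HEr(\Tc)$, a generic $\alpha$ has dense image in $[E]$ if and only if $\Cost(E)=1$.
\end{theorem}

We can also identify the generic $r$-generated closed subgroup of $[E]$.

\begin{corollary}\label{cor:closure}
For generic $\alpha\in\Hom(\F_r,[E])$ we have
$$\overline{\alpha(\F_r)}=H\times[E_\alpha|_{X_\infty(\alpha)}],$$
where $H$ is supported on the finite orbits and is isomorphic to the profinite completion of $\F_r$.
\end{corollary}

By \cite[Theorem 1.6]{EG}, the second factor is generically trivial exactly when $E$ is hyperfinite.

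All of the above rests on one statement, in which a single generator is perturbed and the others may form an arbitrary countable group.

\begin{theorem}\label{thm:perturb}
Let $\Gamma<[E]$ be countable and let $U\in[E]$. Assume that $E$ is the orbit relation of $\langle\Gamma,U\rangle$ and that almost every $E$-class contains a finite $U$-orbit. Then $U$ is a uniform limit of periodic elements $U'\in[E]$ for which $\langle\Gamma,U'\rangle$ is dense in $[E]$.
\end{theorem}

The assumption on finite orbits cannot be dropped, as a free action of $\F_2$ shows. Below, $E_T$ denotes the orbit relation of $T$.

\begin{corollary}\label{cor:one}\
\begin{enumerate}
\item If $E$ is the orbit relation of a countable group $\Gamma<[E]$, then $\langle\Gamma,U\rangle$ is dense in $[E]$ for generic $U\in[E]$.
\item If $E$ is ergodic, $T\in[E]$ and $\Cost(E)<\Cost(E_T)+r-1$, then $T$ belongs to an $r$-tuple of topological generators of $[E]$.
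\item If $E$ is ergodic, then $\Cost(E)=1$ if and only if every nontrivial element of $[E]$ belongs to a pair of topological generators.
\end{enumerate}
\end{corollary}

\begin{remark}
For cyclic $\Gamma$, part (1) answers a question of Le Ma\^itre \cite[\S1.2]{LM16}, who had settled the case of rank one transformations. It also extends to type $\mathrm{II}_1$ the density statement of \cite[Theorem 2]{GHL}, a case left open in \cite[\S6.3]{GHL}. In part (2) the corresponding weak inequality is clearly necessary; we do not address the case of equality for general $T$.
\end{remark}

Several ingredients come from earlier work. Like \cite{LM14,CGLM}, we rely on a theorem of Kittrell and Tsankov \cite{KT}. Recovering several elements from the powers of a single one is a standard device in this subject, see \cite{Mat,LM14,LM16,Mar}. Planting finite Schreier graphs on small sets is done in \cite{EG,CGLM}. The new point is that a \emph{given} generator with some finite orbits can be made to have finite order while changing it very little, with all the lost connections accounted for. This leaves every large prime available for further use.

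\section{Basic lemmata and definitions}

All sets are Borel, and null sets are ignored. We write $[[E]]$ for the set of partial isomorphisms whose graph lies in $E$; a \emph{graphing} is a countable family of these. The relation generated by a graphing or group $\Phi$ is $E_\Phi$, and $\vee$ denotes the join of relations. A relation or transformation defined on a subset is extended trivially to $X$.

Let $m(A)$ be the conditional expectation of $1_A$ on the $E$-invariant sets, and put $m(\Phi)=\sum_{\varphi\in\Phi}m(\dom\varphi)$. These are invariant functions, and $m$ is preserved by $[[E]]$. A set $A$ is a \emph{complete section} if it meets almost every class, that is, if $m(A)>0$ almost everywhere. A subrelation is \emph{ergodic in $E$} if it has the same invariant sets as $E$. It is then aperiodic and defines the same $m$.

We use the following known facts, also for aperiodic subrelations and for restrictions of $E$. The first three go back to Dye \cite{Dye}; proofs or references for the first four are in \cite[\S2]{LM16}.

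\begin{itemize}
\item[(F1)] If $f$ is invariant and $0\le f\le m(A)$, then $m(B)=f$ for some $B\subset A$.
\item[(F2)] If $m(A)=m(B)$, some element of $[[E]]$ maps $A$ onto $B$. In particular every element of $[[E]]$ extends to an element of $[E]$.
\item[(F3)] There is a subrelation, ergodic in $E$, that is isomorphic to $\Delta_Y\times E_0$ on a product $Y\times Z$. Here $\Delta_Y$ is equality on a standard probability space $Y$, possibly with atoms, and $E_0$ is ergodic and hyperfinite. This subrelation is generated by one transformation. By Dye's theorem, $E_0$ may be taken to be the tail relation on any countably infinite product $Z$ of finite sets of size at least two, with the uniform measure.
\item[(F4)] If $R$ is ergodic in $E$ and $f$ is invariant and everywhere positive, there is a graphing $\Phi$ with $R\vee E_\Phi=E$ and $m(\Phi)\le\Cost_x(E)-1+f$. (This is stated in \cite{LM16} for hyperfinite $R$; in general apply (F3) to $R$ first.)
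\item[(F5)] If $R$ is the join of countably many subrelations $R_n$, then the groups $[R_n]$ generate a dense subgroup of $[R]$ \cite[Theorem 4.7]{KT}.
\item[(F6)] A Borel graph of degree at most $d$ has a Borel $(d+1)$-colouring and a Borel maximal independent set \cite{KST}. In particular, for $g\in[E]$ and $A\subset X$ there is $B\subset A$ with $m(B)\ge m(A)/3$ and $g(B\cap\supp g)\cap B=\emptyset$.
\item[(F7)] An action $\alpha\in\Gen(r,E)$ has almost surely nontrivial stabilizers if and only if $\Cost_x(E)<r$ almost everywhere. This is Gaboriau's theorem \cite{Gab}, applied to the ergodic components.
\end{itemize}

Let $U\in[E]$ and $B\subset X$. Denote by $U_B$ the first return map to $B$, and put $U^B=UU_B^{-1}$. Thus $U^B$ is obtained by deleting the edges $(x,Ux)$, $x\in B$, and closing each of the resulting finite segments into a cycle. A \emph{set of representatives} for $U$ is a set whose points lie in distinct finite $U$-orbits; it need not meet every finite orbit.

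\begin{lemma}[Cutting and merging]\label{lem:cut}
Let $U\in[E]$.
\begin{enumerate}
\item The map $U^B$ agrees with $U$ off $B$, and $E_{U^B}$ is generated by $U|_{X\setminus B}$. The set $B$ is a set of representatives for $U^B$. If $O\cup U^{-1}O\subset B$, then $U^B$ fixes $O$ pointwise.
\item For every $L\ge1$ there is a set $M$, meeting every orbit of size at least $L$, such that $M,UM,\dots,U^{L-1}M$ are disjoint and all orbits of $U^B$ have size at most $2L$ whenever $B\supset M$. In particular $m(M)\le1/L$, and periodic elements are dense in $[E]$.
\item If $W\in[E]$ is supported on a set of representatives for $U$, then $E_{UW}=E_U\vee E_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the description of $U^B$ and Poincar\'e recurrence. For (2), use (F6) to choose, within the orbits of size at least $L$, a maximal set $M$ whose points are at distance at least $L$ from one another along the orbits. Its return times lie between $L$ and $2L-1$. For (3), let $c$ be a representative. Starting at $c$, the map $UW$ jumps to $UWc$ and then runs through the whole $U$-orbit of $Wc$, ending at $Wc$. So the orbits of $UW$ are obtained by merging those of $U$ along the orbits of $W$.
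\end{proof}

\begin{lemma}\label{lem:move}
Let $R$ be a subrelation of $E$.
\begin{enumerate}
\item If $C$ meets every $R$-class, there is $W\in[E]$ supported on $C$ such that $R\vee E_W$ is ergodic in $E$.
\item If $R$ is ergodic in $E$, $\Phi$ is a graphing and $m(B)=m(B')=m(\Phi)$, there is $\psi:B\to B'$ in $[[E]]$ with $R\vee E_\psi=R\vee E_\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $W$ given by (F3) for $E|_C$. For (2), write $\Phi=(\varphi_n)$ and use (F1) to partition $B$ and $B'$ into sets $B_n$ and $B_n'$ with $m(B_n)=m(B'_n)=m(\dom\varphi_n)$. By (F2) for $R$, we can compose $\varphi_n$ on both sides with elements of $[[R]]$ to get a map from $B_n$ onto $B_n'$. Let $\psi$ be the union of these maps.
\end{proof}

Our $G_\delta$ statements follow from the same principle as \cite[Lemma 2.3]{EG}. Consider finitely many words in some variable and some fixed elements of $[E]$. The set of $x$ at which the values of these words satisfy prescribed equalities and inequalities depends continuously on the variables, in the measure algebra. So the measure of a countable union of such sets is lower semicontinuous, and that of a countable intersection is upper semicontinuous. Consequently, any condition saying that such a union is conull defines a $G_\delta$ set.

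Fix once and for all a dense sequence $(g_k)$ in $[E]$. Since the $g_k$ generate $E$, the principle shows that $\Gen(r,E)$ is $G_\delta$. It also applies to the conditions that a given generator be periodic, or have a finite orbit in almost every class.

\begin{lemma}\label{lem:Gd}
The full homomorphisms form a $G_\delta$ subset of $\Hom(\F_r,[E])$.
\end{lemma}

\begin{proof}
We claim that $\alpha$ is full if and only if for all $k,n\ge1$ and every finite $\Omega\subset\F_r$ there is $\gamma\in\F_r$ with
\begin{equation}\label{eq:full}
\mu\{x\in X_\infty(\alpha):\ g_kx\in\alpha(\Omega)x,\ \alpha(\gamma)x\ne g_kx\}<1/n .
\end{equation}
The restriction of $g_k$ to $\{x\in X_\infty(\alpha):g_kx\in\alpha(\Omega)x\}$ extends to an element of $[E_\alpha|_{X_\infty(\alpha)}]$, so fullness implies \eqref{eq:full}. Conversely, given $h$ in this full group, choose $g_k$ close to $h$, and choose $\Omega$ so that $hx\in\alpha(\Omega)x$ off a small set. Then \eqref{eq:full} approximates $h$ on $X_\infty(\alpha)$.

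A point lies in $X_\infty(\alpha)$ if and only if, for every $j$, the ball of radius $j$ around it in the Schreier graph has more than $j$ points. So the left side of \eqref{eq:full} is upper semicontinuous in $\alpha$, and \eqref{eq:full} is an open condition.
\end{proof}

\section{Generators of prime order}

Here we generate a hyperfinite full group by elements whose orders are distinct primes, taken from any prescribed infinite set.

\begin{lemma}\label{lem:alt}
Suppose that a transitive permutation group on a finite set $\Omega$ is generated by cycles of odd prime length, two of which have supports meeting in exactly one point. Then the group is $\Alt(\Omega)$.
\end{lemma}

\begin{proof}
Consider a system of blocks of size at least two. A cycle of prime length $\ell$ that moved a block would move at least $\ell$ blocks, hence at least $2\ell$ points. So the generators preserve every block, and there is only one block. The group is therefore primitive. The commutator of the two given cycles is a $3$-cycle, and a primitive group containing a $3$-cycle contains $\Alt(\Omega)$ by Jordan's theorem.
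\end{proof}

\begin{proposition}\label{prop:primes}
Let $F=\Delta_Y\times E_0$ be as in {\rm(F3)}, let $A'\subset Y\times Z$ have conditional measure $1/3$ with respect to $F$, and let $\Pi$ be an infinite set of primes. There are $P,Q_1,Q_2,\ldots\in[F]$ such that:
\begin{enumerate}
\item their orders are distinct elements of $\Pi$;
\item the supports of the $Q_n$ are disjoint from one another and from $A'$;
\item together they generate a dense subgroup of $[F]$.
\end{enumerate}
\end{proposition}

\begin{proof}
All primes below are distinct elements of $\Pi$, at least $7$. Take primes $p>q$ and a set $\Omega_1$ of size $p+q-1$. Let $\pi$ be a $p$-cycle and $\rho$ a $q$-cycle on $\Omega_1$, with supports meeting in exactly one point. Choose two points $a_1,b_1$ fixed by $\rho$.

Given $\Omega_n$ and distinct $a_n,b_n\in\Omega_n$, take new primes $\ell_n'$ and $\ell_n\ge\ell_n'+4$. Put $K_n=\{1,\dots,\ell_n-1\}$ and $\Omega_{n+1}=\Omega_n\times K_n$. Let $\sigma_n$ be an $\ell_n$-cycle with support
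$$(\{a_n\}\times K_n)\cup\{(b_n,1)\}.$$
Among the other $\ell_n-2$ points of $\{b_n\}\times K_n$, choose an $\ell_n'$-cycle $\tau_n$ and two points $a_{n+1},b_{n+1}$ outside its support.

By (F3) we may take $Z=\Omega_1\times\prod_nK_n$. The groups $\Sym(\Omega_n)$ act on the initial coordinates of $Z$ and form an increasing sequence. Since $|K_n|$ is even, $\Sym(\Omega_n)<\Alt(\Omega_{n+1})$. For $\sigma\in\Sym(\Omega_n)$ and $Y'\subset Y$, let $\sigma^{Y'}\in[F]$ act by $\sigma$ on $Y'\times Z$ and trivially elsewhere. Let $(Y_n)$ be dense among the non-null subsets of $Y$. Put $P=\pi^Y$, and let the $Q$'s enumerate
$$\rho^Y,\qquad\sigma_n^Y,\qquad\tau_n^{Y_n}\qquad(n\ge1).$$
Their supports are disjoint and avoid the cylinders over $p-3$ points of $\Omega_1$. As $(p-3)/(p+q-1)\ge1/3$, some element of $[F]$ maps $A'$ into these cylinders. Conjugating everything by its inverse will give (2), so it remains to prove (3).

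Let $G$ be the closed group generated by $P$ and the $Q$'s. By Lemma \ref{lem:alt} it contains $\Alt(\Omega_1)^Y$. Suppose that it contains $\Alt(\Omega_n)^Y$. The conjugates of $\sigma_n$ under $\Alt(\Omega_n)$ have all the supports $(\{a\}\times K_n)\cup\{(b,1)\}$ with $a\ne b$. They generate a transitive group on $\Omega_{n+1}$, and two of these supports with the same $b$ and different $a$ meet in one point. Hence $G$ contains $\Alt(\Omega_{n+1})^Y$, again by Lemma \ref{lem:alt}.

For $k>n$ the group $\Alt(\Omega_k)$ is simple and contains $\tau_n$. The conjugates of $\tau_n^{Y_n}$ under $\Alt(\Omega_k)^Y$ therefore generate $\Alt(\Omega_k)^{Y_n}$. Since $G$ is closed, it contains $\sigma^{Y'}$ for every $\sigma\in\bigcup_k\Sym(\Omega_k)$ and every $Y'\subset Y$. So it contains every element given by a measurable map $Y\to\Sym(\Omega_k)$.

These elements are dense in $[F]$. Indeed, let $F_k$ be the finite relation that changes only the $\Omega_k$-coordinate. An element of $[F_k]$ is given by a measurable map $Y\times\prod_{n\ge k}K_n\to\Sym(\Omega_k)$. It can be approximated by one that depends on $Y$ and on finitely many of the $K_n$, and this is given by a map $Y\to\Sym(\Omega_{k'})$ for some $k'$. Now apply (F5) to $F=\bigcup_kF_k$.
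\end{proof}

\section{Perturbing one generator}

We now prove Theorem \ref{thm:perturb}, first under a uniformity assumption that is automatic when $E$ is ergodic. Enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$, with repetitions allowed.

\begin{proposition}\label{prop:uniform}
Suppose that $E_\Gamma\vee E_U=E$. Suppose also that there are a constant $c>0$, an integer $k$ and a set of representatives $C$ for $U$ such that, almost everywhere,
$$m(C)\ge c\qquad\text{and}\qquad\max_{j\le k}m(\supp\gamma_j)\ge c.$$
Then for every $\epsilon>0$ there is a periodic $U'\in[E]$ such that $d_u(U,U')<\epsilon$ and $\langle\Gamma,U'\rangle$ is dense in $[E]$.
\end{proposition}

\begin{proof}
Put $\eta=\min(c,\epsilon)/22$ and fix an integer $L\ge1/\eta$.

\smallskip\noindent\emph{Step 1: choosing some small sets.}
Partition $X$ into invariant sets $X_1,\dots,X_k$ with $m(\supp\gamma_j)\ge c$ on $X_j$. Let $\theta\in[E]$ equal $\gamma_j$ on $X_j$. By (F6) and (F1) there is a set $A$ with $m(A)=\eta$ and $\theta A\cap A=\emptyset$. Choose $A'\subset A$ with $m(A')=\eta/3$. Let $F$ be a relation on $A$ given by (F3) for $E|_A$. Thus
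\begin{equation}\label{eq:F}
\text{every $F$-invariant subset of $A$ is the trace on $A$ of an $E$-invariant set.}
\end{equation}

Next choose sets $A_1,A_2,\dots$ such that $m(A_i)=2^{-i-1}\eta$, such that $\gamma_i(A_i\cap\supp\gamma_i)$ is disjoint from $A_i$, and such that the sets $A_i\cup\gamma_iA_i$ are disjoint from one another and from $A\cup\theta A$. This can be done inductively. At stage $i$ the set $O_i$ already in use has $m(O_i)\le3\eta$, and we apply (F6) and (F1) inside the complement of $O_i\cup\gamma_i^{-1}O_i$.

Let $J\in[E]$ exchange $x$ and $\gamma_ix$ for all $i$ and all $x\in A_i$, and fix the other points. Put
$$O=A\cup\theta A\cup\bigcup_i(A_i\cup\gamma_iA_i),\qquad\text{so that } m(O)\le3\eta.$$

\smallskip\noindent\emph{Step 2: cutting.}
Let $M$ be given by Lemma \ref{lem:cut}(2), and put $B=O\cup U^{-1}O\cup M$. Then $m(B)\le7\eta$, and $U^B$ fixes $O$ pointwise. Set $U_1=U^BJ$. This map agrees with $U$ off $B$, fixes $A\cup\theta A$ pointwise, and has orbits of size at most $2L$. The relation
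$$R_1=E_\Gamma\vee E_{U_1}\vee F$$
generates $E$ together with $U|_B$. Every $R_1$-class meets $B$. Indeed, a class that missed $B$ would be invariant under $\Gamma$ and $U$. It would then be a whole $E$-class, whereas $B$ is a complete section.

\smallskip\noindent\emph{Step 3: merging.}
Let $D\subset B\setminus(A\cup\theta A)$ contain exactly one point of every $U_1$-orbit that meets $B\setminus(A\cup\theta A)$. As $m(D)\le21\,m(A')$, facts (F1) and (F2) give a map $f:D\to A'$ that is at most $21$-to-one and has its graph in $E$. Let $W_1\in[E]$ be supported on $D\cup A'$ and have the sets $\{a\}\cup f^{-1}(a)$, $a\in A'$, as orbits.

Every class of $R_2=R_1\vee E_{W_1}$ meets $B$, and therefore meets $A$: directly, or by way of $\theta$, or by way of $U_1$ and $W_1$. By \eqref{eq:F}, $R_2$ is ergodic in $E$.

Let $C'$ be the set of points of $C$ whose $U$-orbit misses $B$. These orbits are also $U_1$-orbits. Since $C\setminus C'$ injects into $B$ by an element of $[[E]]$, we have
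$$m(C')\ge c-7\eta\ge14\eta\ge2m(B).$$
Choose disjoint $C_1,C_2\subset C'$ with $m(C_1)=m(C_2)=m(B)$. By Lemma \ref{lem:move}(2) there is $\psi:C_1\to C_2$ with $R_2\vee E_\psi=R_2\vee E_{U|_B}=E$. Let $W_2$ be the involution $\psi\cup\psi^{-1}$.

The set $D\cup A'\cup C_1\cup C_2$ is a set of representatives for $U_1$. By Lemma \ref{lem:cut}(3), the map $U_2=U_1W_1W_2$ has the following properties.
\begin{itemize}
\item[(a)] Its orbits have size at most $44L$, and it fixes $S=(A\setminus A')\cup\theta A$ pointwise.
\item[(b)] $E_\Gamma\vee E_{U_2}\vee F=E$.
\item[(c)] For $x\in A_i$, the $U_2$-orbit of $x$ contains $\gamma_ix$ and a point of $A$.
\end{itemize}

\smallskip\noindent\emph{Step 4: inserting cycles of large prime length.}
Choose disjoint infinite sets $\Pi_1,\dots,\Pi_k$ of primes greater than $44L$. For each non-null $X_j$ apply Proposition \ref{prop:primes} to $F|_{A\cap X_j}$, $A'\cap X_j$ and $\Pi_j$. This gives elements $P^{(j)}$ and $Q^{(j)}_n$. The elements
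\begin{equation}\label{eq:factors}
\gamma_jP^{(j)}\gamma_j^{-1},\qquad Q_n^{(j)}
\end{equation}
have distinct prime orders. Their supports are disjoint and lie in $S$, since the first kind are supported on $\theta A\cap X_j$. Let $V$ be the product of all of them, and put $U'=U_2V$. Then $U'$ is periodic and agrees with $U$ off $B\cup C_1\cup C_2$, so $d_u(U,U')\le21\eta<\epsilon$.

Let $G=\overline{\langle\Gamma,U'\rangle}$, and let $V_\ell$ be the element of order $\ell$ in \eqref{eq:factors}. Choose integers $t_n\equiv1\pmod\ell$ that are divisible by $(44L)!$ and by all primes up to $n$ other than $\ell$. By (a), $(U')^{t_n}\to V_\ell$. So $G$ contains all the elements \eqref{eq:factors}. It therefore contains $V$, $U_2$ and each $P^{(j)}$. By Proposition \ref{prop:primes}, it contains $[F]$.

\smallskip\noindent\emph{Step 5: from $[F]$ to $[E]$.}
Let $\Lambda=\langle\Gamma,U_2\rangle<G$, and let $N$ be the join of the images of $F$ under the elements of $\Lambda$. Then $[N]<G$ by (F5), and we will show that $N=E$. Since $\Lambda$ preserves the relation $N$, for each $g\in\Lambda$ the set
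$$Z_g=\{x:(x,gx)\in N\}$$
is $N$-invariant. Let $X_0$ be the $N$-saturation of $A$. We claim:
\begin{equation}\label{eq:claim}
\text{if $Z_g\cap X_0$ is a complete section for $E$, then $X_0\subset Z_g$.}
\end{equation}
Indeed, every point of $Z_g\cap X_0$ is $N$-equivalent to a point of $Z_g\cap A$. So $Z_g\cap A$ is an $F$-invariant complete section, and it equals $A$ by \eqref{eq:F}.

By (a), $Z_{U_2}$ contains $A\setminus A'$, so $X_0\subset Z_{U_2}$ by \eqref{eq:claim}. Hence every $U_2$-orbit that meets $X_0$ lies in a single $N$-class. Now (c) gives $A_i\subset Z_{\gamma_i}\cap X_0$, and so $X_0\subset Z_{\gamma_i}$ for all $i$, again by \eqref{eq:claim}. Thus $X_0$ is invariant under $\Gamma$, $U_2$ and $F$. By (b) it is $E$-invariant, so $X_0=X$. It follows that $N$ contains $E_\Gamma\vee E_{U_2}\vee F=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perturb}]
Let $\mathcal M$ be the set of all $U\in[E]$ that satisfy the assumptions of the theorem for the given $\Gamma$. It is a $G_\delta$ set, hence Polish. If $\mathcal M$ is nonempty, then $\Gamma$ moves some point of almost every class: a class fixed pointwise by $\Gamma$ would be a single finite $U$-orbit.

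For $k,n\ge1$ let $\mathcal O_{k,n}$ be the set of $U\in\mathcal M$ such that the infinite orbits of $U$ have total measure less than $1/n$, and some element of $\langle\Gamma,U\rangle$ is at distance less than $1/n$ from $g_k$. This set is open in $\mathcal M$.

It is also dense. Given $U\in\mathcal M$, there is an invariant set $X'$ of measure greater than $1-1/n$ on which the assumptions of Proposition \ref{prop:uniform} hold. Apply that proposition on $X'$ and leave $U$ unchanged elsewhere. The result lies in $\mathcal O_{k,n}$ and is as close to $U$ as we wish. By Baire's theorem $\bigcap_{k,n}\mathcal O_{k,n}$ is dense in $\mathcal M$, as required.
\end{proof}

\section{Finite orbits vs.\ cost}

To apply Theorem \ref{thm:perturb} we need a generator with finite orbits. We produce one from cycles in the Schreier graphs. These graphs have one edge $(x,\alpha(s_i)x)$ for each $x$ and $i$, and loops and double edges count as cycles.

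\begin{lemma}\label{lem:slack}
Let $\alpha\in\Gen(r,E)$ have almost surely nontrivial stabilizers. Then $\alpha$ is a limit of actions $\beta\in\Gen(r,E)$ such that $\beta(s_r)$ has a finite orbit in almost every class. If $\alpha(s_1)$ is aperiodic, we can take $\beta(s_1)=\alpha(s_1)$.
\end{lemma}

\begin{proof}
Almost every Schreier graph contains a simple cycle. We may treat countably many invariant sets separately. So assume that for fixed $i$ and $n$, every class contains an $s_i$-edge on a simple cycle of length at most $n$. If $\alpha(s_1)$ is aperiodic we may take $i\ge2$.

Among the initial points of these edges, use (F6) and (F1) to choose a complete section $B$ of small measure whose points are at distance greater than $n$ from one another. The short cycle through the $s_i$-edge at $x\in B$ contains no $s_i$-edge starting at another point of $B$. So deleting all these edges disconnects nothing. After replacing $\alpha(s_i)$ by $\alpha(s_i)^B$, the action still generates $E$, and its $i$-th generator has a finite orbit in every class. If $i=r$ we are done.

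Otherwise put $U=\alpha(s_r)$, and replace the new $\alpha(s_i)$ by $\alpha(s_i)U_B$. As $B$ is a set of representatives for the new $\alpha(s_i)$, Lemma \ref{lem:cut}(3) shows that the action still generates $E$, and that each $x\in B$ is joined to $U_Bx$ by $s_i$-edges. Go from $x$ to $U_Bx$ along $s_r$-edges and return along $s_i$-edges. This closed walk uses the $s_r$-edge at $x$ exactly once, so that edge lies on a simple cycle. Now repeat the first part of the proof with $i=r$.
\end{proof}

For $T\in[E]$ let $c_T$ be the conditional expectation of $x\mapsto1-1/|\langle T\rangle x|$ on the $E$-invariant sets. Thus $c_T=1$ if $T$ is aperiodic, and $c_T=\Cost(E_T)$ if $E$ is ergodic.

\begin{lemma}\label{lem:exist}
If $\Cost_x(E)<c_T+r-1$ almost everywhere, there is $\alpha\in\Gen(r,E)$ such that $\alpha(s_1)=T$ and $\alpha(s_r)$ has a fixed point in almost every class.
\end{lemma}

\begin{proof}
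Put $f=(c_T+r-1-\Cost_x(E))/3$. Choose a set $C$ that meets every $T$-orbit and has $m(C)\le1-c_T+f$. For this, take one point in each finite orbit and apply (F1) to $E_T$ on the infinite orbits. Lemma \ref{lem:move}(1) gives $W$ supported on $C$ such that $R=E_T\vee E_W$ is ergodic in $E$. By (F4) there is $\Phi$ with $R\vee E_\Phi=E$ and
$$m(\Phi)\le\Cost_x(E)-1+f<\kappa,\qquad\text{where }\kappa=r-1-m(C).$$
Let $t=m(\Phi)/\kappa<1$. Choose $B_2\subset X\setminus C$ with $m(B_2)=t(1-m(C))$, and sets $B_3,\dots,B_r$ with $m(B_i)=t$. By (F1), cut $\Phi$ into graphings $\Phi_i$ with $m(\Phi_i)=m(B_i)$. Lemma \ref{lem:move}(2) gives $W_i$ supported on $B_i$ with $R\vee E_{W_i}=R\vee E_{\Phi_i}$. The tuple $(T,WW_2,W_3,\dots,W_r)$ generates $E$. The fixed points of its last entry have conditional measure at least $(1-t)\kappa$ if $r=2$, and at least $1-t$ if $r>2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
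In (1), the condition on $U$ is $G_\delta$. Every periodic $U$ satisfies the assumptions of Theorem \ref{thm:perturb}, and periodic elements are dense. Part (2) follows from Lemma \ref{lem:exist} and Theorem \ref{thm:perturb}, with $\Gamma=\langle\alpha(s_1),\dots,\alpha(s_{r-1})\rangle$. For (3), note that $\Cost(E_T)>0$ when $T$ is nontrivial, so (2) gives one direction. Conversely, if $T$ belongs to a pair of topological generators then $\Cost(E)\le1+\mu(\supp T)$, and $\supp T$ can be arbitrarily small.
\end{proof}

\section{Totipotency, amenability and the core}

\begin{definition}
A \emph{pattern} is a finite set $K$ with partial injections $s_1,\dots,s_r$, not all of them total, whose graph is connected. It is \emph{lean} if $s_1$ has no cycle. An $\alpha$-orbit \emph{contains} $K$ if there is an injection $\iota$ of $K$ into the orbit such that $\iota(s_iu)=\alpha(s_i)\iota(u)$ whenever $s_iu$ is defined.
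\end{definition}

A ball in the Schreier graph of an infinite index subgroup is a pattern. So if an infinite orbit contains all patterns, its stabilizers are totipotent. If it contains all lean patterns, its stabilizers are core free and co-amenable. Indeed, balls in the Cayley graph of $\F_r$ are lean and witness faithfulness. Long $s_1$-segments on which $s_2,\dots,s_r$ act trivially are lean too, and provide F{\o}lner sets.

By the principle of Section 2, the condition that almost every orbit be finite or contain a given pattern is $G_\delta$.

\begin{proposition}\label{prop:pattern}
Let $\alpha\in\Gen(r,E)$ with $\alpha(s_r)$ periodic, and let $K$ be a pattern. Then $\alpha$ is a limit of actions $\beta\in\Gen(r,E)$ almost all of whose orbits contain $K$. If $\alpha(s_1)$ is aperiodic and $K$ is lean, we can take $\beta(s_1)=\alpha(s_1)$.
\end{proposition}

\begin{proof}
We first attach to $K$ a new vertex $v$ that is incident to no $s_r$-edge. If some $s_i$ with $i<r$ is not total, attach $v$ by an $s_i$-edge. Otherwise attach one vertex by an $s_r$-edge, and attach $v$ to that vertex by an $s_1$-edge. A lean pattern stays lean.

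Let $I=\{2,\dots,r\}$ in the case of the last sentence of the statement, and $I=\{1,\dots,r\}$ otherwise. Extend each $s_i$, $i\in I$, to a permutation of $K$, in such a way that $s_rv=v$.

Put $U=\alpha(s_r)$ and let $C$ contain one point of every $U$-orbit. Given $0<\epsilon<1$, consider the positive invariant function $\eta=\epsilon\,m(C)/4r$. Choose a complete section $O$ and maps $\iota_u\in[[E]]$, $u\in K$, defined on $O$ and having disjoint ranges $O_u$, such that $O^+=\bigcup_uO_u$ has $m(O^+)\le\eta$. If $1\notin I$, enumerate $K=\{u_0,u_1,\dots\}$ so that $s_1u_j=u_{j+1}$ whenever $s_1u_j$ is defined, and take $\iota_{u_j}=\alpha(s_1)^j|_O$. This is possible by Lemma \ref{lem:cut}(2) and (F1).

For $i\in I$ put $B_i=O^+\cup\alpha(s_i)^{-1}O^+$. Define $\alpha'(s_i)$ to be $\alpha(s_i)^{B_i}$ off $O^+$, and by $\iota_ux\mapsto\iota_{s_iu}x$ on $O^+$. If $1\notin I$, keep $\alpha'(s_1)=\alpha(s_1)$. Put
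$$D=\bigcup_{i\in I}B_i,\qquad\Phi=(\alpha(s_i)|_{B_i})_{i\in I},\qquad U'=\alpha'(s_r).$$
Then $m(D)\le m(\Phi)\le2r\eta$, the map $U'$ is periodic, and $E_{\alpha'}\vee E_\Phi=E$. Every $\alpha'$-orbit meets $D$, since an orbit missing $D$ would be a whole $E$-class. As $K$ is connected, every $\alpha'$-orbit meets $D'=(D\setminus O^+)\cup O_v$.

Let $C_1\subset D'$ contain one point of each $U'$-orbit that meets $D'$. The points of $C$ whose $U$-orbit misses $D$ have conditional measure at least $m(C)-2r\eta\ge2r\eta$. Choose a set $C_2$ of such points with $m(C_2)=m(\Phi)$. The two parts of Lemma \ref{lem:move} give $W_1$ supported on $C_1$, and then $W_2$ supported on $C_2$, such that
$$E_{\alpha'}\vee E_{W_1}\vee E_{W_2}=E.$$
Obtain $\beta$ from $\alpha'$ by replacing $U'$ with $U'W_1W_2$. Since $C_1\cup C_2$ is a set of representatives for $U'$, Lemma \ref{lem:cut}(3) gives $E_\beta=E$. On $O^+$ the last change affects only the $s_r$-edges starting in $O_v$, so every orbit contains the original pattern. Finally, $\beta$ agrees with $\alpha$ off $D\cup C_2$, so $d_u(\alpha,\beta)\le\epsilon$.
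\end{proof}

\section{Genericity}

We can now assemble the proofs of the main results. Recall that a countable dense subgroup of the full group of an aperiodic relation is highly transitive on almost every class \cite[Proposition 1.19]{EG}, and that its stabilizer map is essentially injective \cite[Proposition 2.4]{LM18}.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $\mathcal G$ be $\Gen(r,E)$ or $\Gen(r,E)\cap\HEr(\Tc)$. It is nonempty by Lemma \ref{lem:exist}, applied to any $T\in\Tc$. By (F7), every $\alpha\in\mathcal G$ has almost surely nontrivial stabilizers. Apply Lemma \ref{lem:slack}, and then Theorem \ref{thm:perturb} to the last generator. We find that the actions with dense image and periodic last generator are dense in $\mathcal G$. They form a $G_\delta$ set.

By Proposition \ref{prop:pattern}, for each pattern the actions whose orbits almost surely contain it also form a dense $G_\delta$ set; in the second space we use only lean patterns. There are countably many patterns, and Baire's theorem finishes the proof.
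\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Consider the actions that are full, and almost all of whose infinite orbits contain every pattern (every lean pattern, in the case of $\HEr(\Tc)$). They have all the properties claimed, and they form a $G_\delta$ set. We show that this set is dense.

Let $\alpha$ be in the given space. On the invariant set where $\alpha$ is free, replace $\alpha(s_r)$ by a nearby periodic transformation, using Lemma \ref{lem:cut}(2). The orbits there remain infinite, because $\alpha(s_1)$ is aperiodic on that set. We obtain a nearby $\alpha'$ with $\alpha'(s_1)=\alpha(s_1)$, with $X_\infty(\alpha')=X_\infty(\alpha)$, and with almost surely nontrivial stabilizers.

If $X_\infty(\alpha)$ is null we are done. Otherwise $E'=E_{\alpha'}|_{X_\infty(\alpha)}$ is aperiodic, and $\Cost_x(E')<r$ almost everywhere by (F7). By the proof of Theorem \ref{thm:gen}, the restriction of $\alpha'$ to $X_\infty(\alpha)$ is a limit of actions in $\Gen(r,E')$ that are dense in $[E']$, have a periodic last generator, and contain all patterns in almost every orbit. In the case of $\HEr(\Tc)$ we keep the first generator fixed and obtain all lean patterns. Extending these actions by $\alpha$ on its finite orbits gives the required approximation.
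\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost1}]
Fix $T\in\Tc$. The action $(T,1,\dots,1)$ belongs to both spaces, and an action at distance $\epsilon$ from it generates a relation of cost at most $1+r\epsilon$. So if $\Cost(E)>1$, a nonempty open set of actions fails to generate $E$.

Assume that $\Cost(E)=1$, so that $\Cost_x(E)=1$ almost everywhere. By Theorem \ref{thm:full} it suffices to show that the $G_\delta$ condition $E_\alpha=E$ is dense. By the preceding proof we may start with an $\alpha$ for which $U=\alpha(s_r)$ is periodic. Let $C$ contain one point of each $U$-orbit. By (F1) for $E_\alpha$, there are disjoint sets $C_1,C_2\subset C$ of small measure, each of which meets every $\alpha$-orbit.

Lemma \ref{lem:move}(1) gives $W_1$ supported on $C_1$ such that $R=E_\alpha\vee E_{W_1}$ is ergodic in $E$. By (F4) there is $\Phi$ with $R\vee E_\Phi=E$ and $m(\Phi)\le m(C_2)$. Lemma \ref{lem:move}(2) then gives $W_2$ supported on $C_2$ with $R\vee E_{W_2}=E$. Replacing $U$ by $UW_1W_2$ yields a nearby action in the same space, and it generates $E$ by Lemma \ref{lem:cut}(3).
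\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closure}]
Given a finite transitive $\F_r$-set, the condition that it occur as an orbit with positive probability is open. It is also dense: plant the set as in the construction of $\alpha'$ in Proposition \ref{prop:pattern}. So a generic $\alpha$ is full and has orbits of every finite type with positive probability.

For such $\alpha$, the action on $X\setminus X_\infty(\alpha)$ pulls the uniform topology back to the profinite topology of $\F_r$. The closure $H$ of this action is therefore the profinite completion. Put $G_\infty=[E_\alpha|_{X_\infty(\alpha)}]$, so that $\overline{\alpha(\F_r)}\subset H\times G_\infty$.

If $\Lambda\lhd\F_r$ has finite index, the closure of the image of $\Lambda$ in $G_\infty$ has finite index. It is all of $G_\infty$, since full groups are connected \cite{KT}. Letting $\Lambda$ shrink to the identity in the profinite topology, we see that $\overline{\alpha(\F_r)}$ contains $1\times G_\infty$. It then contains $H\times1$ as well.
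\end{proof}

\end{document}
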